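\documentclass[epj-spec]{svjour}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Exact number and energies of the zero modes of closed graphene surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\abstract{
We study the tight-binding Hamiltonian of graphene on a compact surface of
genus $g$ with pentagonal and heptagonal defects. Working directly on the
lattice, we prove that the rescaled low energy spectrum converges to that of
an explicit Dirac operator when the linear size, $L$, grows at fixed shape.
The zero modes are the holomorphic sections of a rank two bundle determined
by the three-colouring of the faces. Leapfrog molecules have exactly $6$, $4$
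and $6g-6$ of them for $g=0$, $g=1$ and $g\geq2$. For other molecules the
index bound $6|1-g|$ can fail, and it does so in every genus $g\neq1$.
Non-leapfrog fullerenes have two zero modes or none, and non-leapfrog
surfaces without pentagons have at most $2g+2$. We also find the energies of
these modes. They are antibonding and of order $L^{-8/5}$ for fullerenes, and
bonding and of order $L^{-10/7}$ for $g\geq2$.}
\maketitle

\section{Introduction}
\label{intro}

The electronic levels of a closed carbon network near half filling are
commonly described by a Dirac equation in which every pentagon or heptagon
carries a fictitious flux~\cite{Gonzalez}. By applying the index theorem to
this equation, Pachos, Hatzinikitas and Stone~\cite{PHS,PS} concluded that a
molecule of genus $g$ has at least $6|1-g|$ zero modes. For C$_{60}$ the
corresponding six levels have been observed in a microwave
analogue~\cite{Dietz}. The argument rests on two assumptions. The first is
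that the fluxes of all the defects can be diagonalized together, although
Lammert and Crespi~\cite{Lammert} showed that the combined flux of two
defects depends on their relative position. This effect has been included in
a smeared form for icosahedral molecules~\cite{Kolesnikov}. The second is
that the conical tips are harmless, although the Dirac operator needs
boundary conditions there, which can invalidate an index theorem, as Roy and
Stone showed~\cite{Roy}.

On the lattice, the best understood molecules are the leapfrog ones, in which
a set of disjoint faces covers all the atoms. Leapfrog fullerenes have closed
shells~\cite{MWF} and six low-lying empty orbitals with the symmetry of
translations and rotations~\cite{FC}. The shell structure is also known in
higher genus~\cite{FR}, and frontier orbitals have been constructed by folding
those of the flat sheet~\cite{Yoshida}. Rigorous asymptotics for refined
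surfaces are available for Laplacians~\cite{Omori,Finski,IK}, but they do not
resolve the individual levels at the Fermi points. To our knowledge, the
number of lattice levels that become zero modes has not been determined.

In this article we shall determine it, together with their energies. We take
any molecule made of pentagons, hexagons and heptagons, enlarge it by a factor
$L$ at fixed shape, and keep all the couplings equal, as in~\cite{PHS}. The
level spacing near zero is then of order $1/L$, and we call a level a zero
mode if its energy is $o(1/L)$. We shall prove that the rescaled spectrum has
a limit and identify the boundary condition that the lattice selects. This
gives the exact number, $N$, of zero modes, Eq.~(\ref{count}). For leapfrog
molecules of genus $g\neq1$ the bound of~\cite{PHS} becomes an equality,
Eq.~(\ref{leap}). For all other molecules we obtain the upper bounds
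(\ref{upper}) and (\ref{full}), which lead to counterexamples in every genus
$g\neq1$. Finally, Eq.~(\ref{energy}) gives the leading term of the energies,
a fractional power of $L$ fixed by the type of defect.

\section{The graphene sheet}
\label{sheet}

We begin by writing the flat theory in a form that can be carried over to any
surface. The one-particle Hamiltonian is $H=-JA$, where $J>0$ and $A$ is the
adjacency matrix. As $A$ is real we use real wave functions, with the
$\ell^2$ norm. Throughout, $C$ and $c_0$ denote positive constants independent
of the lattice spacing.

Let $\omega=e^{2\pi i/3}$. We place the centres of the hexagons at the points
of $\alpha^{-1}\Z[\omega]$, where $\alpha$ is a non-zero complex number. Their
spacing is $h=1/|\alpha|$ and the bond length is $d=h/\sqrt3$. The hexagon at
$z$ is given the colour $\alpha z$ modulo $\sqrt{-3}$, an element of $\Z_3$.
Every atom, $x$, touches one face of each colour $c$, and we denote by
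$e_c(x)$ the unit complex number pointing from $x$ to the centre of that face.
Then $e_{c+1}=\omega^{o}e_c$, where $o=\pm1$ distinguishes the two
sublattices. The neighbours of $x$ are $\sigma_bx=x-d\,e_b(x)$, and
\be
e_b(\sigma_bx)=-e_b(x),\qquad e_{b\pm1}(\sigma_bx)=-e_{b\mp1}(x).
\label{flip}
\ee
In particular $-io\,e_c^3$ is the same for all atoms and colours. Let $\gamma$
be a square root of this number.

In place of a four-component spinor we use a {\em triple} $v=(v_0,v_1,v_2)$ of
complex functions with $v_0+v_1+v_2=0$. It defines the lattice wave function
\be
Sv(x)=h\sum_c{\rm Re}\left[\gamma\,v_c(x)\,\bar e_c(x)\right].
\label{S}
\ee
For constant $v$, the mean of $(Sv)^2$ over the atoms of a hexagon is
$\frac34h^2|v|^2$, where $|v|^2=\sum_c|v_c|^2$. Hence, with the real inner
product $\la v,w\ra=\sqrt3\,{\rm Re}\int\sum_cv_c\bar w_c$, we have
$\|Sw\|\to\|w\|$ as $h\to0$ for every test triple $w$, that is, every smooth
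triple of compact support.

Let us expand $ASv$ in powers of $d$ using (\ref{flip}). The terms without
derivatives and the terms with $\partial v_c=\partial v_c/\partial z$ cancel,
because $1+\omega+\omega^2=0$. The remaining first order term is
$3dh\sum_c{\rm Re}[\gamma\,\bar\partial v_c\,\bar e_c^{\,2}]$. Define
$(Yv)_c=(v_{c+1}-v_{c-1})/\sqrt3$. On triples $Y$ is antisymmetric, $Y^2=-1$,
and $\sum_c(Yv)_c\bar e_c=io\sum_cv_c\bar e_c$. Conjugating inside the real
part and writing $e_c^2=e_c^3\bar e_c$, we obtain
\be
ASv=h\,S(Dv)+O(h^3|\nabla^2v|),\qquad Dv=\sqrt3\,Y\partial\bar v,
\label{Dirac}
\ee
where the second derivatives are maximized within a distance $d$ of the atom.
This is the Dirac operator of graphene. It is symmetric on test triples and
its square is $-\frac34\nabla^2$. The constant triples give all four real zero
modes of the sheet, those at the Fermi points ${\bf K}_\pm$.

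To compare the lattice with the continuum we use the standard notions of
convergence in varying Hilbert spaces~\cite{Kuwae}. A bounded sequence
$\psi_h$ converges {\em weakly} to $v$ if $\la\psi_h,Sw\ra\to\la v,w\ra$ for
all test triples. It converges {\em strongly} if also $\|\psi_h\|\to\|v\|$.
Every bounded sequence has a weakly convergent subsequence, the norm is lower
semicontinuous, and the inner product of a weakly and a strongly convergent
sequence converges. By (\ref{Dirac}), if $\psi_h\to v$ and
$h^{-1}A\psi_h\to f$ weakly, then $Dv=f$ in the sense of distributions.

We shall need the following compactness property. {\em If the $\psi_h$ are
supported in a fixed compact set and $\|\psi_h\|+h^{-1}\|A\psi_h\|\leq C$, then
a subsequence converges strongly.} Indeed, the eigenvalues of $A$ at momentum
$p$ are $\pm|\sum_be^{id\,p\cdot e_b}|$, and their modulus is at least
$c_0h\,{\rm dist}(p,{\bf K}_\pm)$. So the part of $\psi_h$ with momenta further
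than $M$ from ${\bf K}_\pm$ has norm $O(1/M)$. The rest equals $Sw_h$, where
$w_h$ is bounded in $L^2$ and contains only momenta $|p|\leq M$. If $\chi$ is a
smooth cutoff equal to one on the supports, then $\psi_h=S(\chi w_h)+O(1/M)$ in
norm. For fixed $M$ the triples $\chi w_h$ are bounded in $C^1$. The
Arzel\`a--Ascoli theorem and a diagonal argument in $M$ give the claim.

\section{Curvature and the colour cover}
\label{curvature}

Consider now a trivalent graph on a closed, connected, oriented surface of
genus $g$, whose faces are hexagons, $n_5$ pentagons and $n_7$ heptagons.
Euler's formula gives $n_7-n_5=12(g-1)$. We call this graph the seed. Making
the triangles of its dual equilateral with unit side produces a Riemann
surface, $\Sigma$, with a flat metric that has a cone of angle $n\pi/3$ at each
$n$-gon. Away from the defects it has charts in which the face centres lie in
$\Z[\omega]$. They are related by $z\mapsto\zeta z+b$, with $\zeta^6=1$ and
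$b\in\Z[\omega]$.

For $\alpha=k+le^{i\pi/3}$, with $k$ and $l$ integers, these maps preserve
$\alpha^{-1}\Z[\omega]$. The honeycomb of Section~\ref{sheet} therefore fits on
$\Sigma$. This is the Goldberg--Coxeter construction~\cite{Omori}. The
resulting molecule has the defects of the seed and $L^2$ times as many atoms,
where $L=1/h=\sqrt{k^2+kl+l^2}$. Each seed gives two {\em families}, those with
$k\equiv l$ and with $k\not\equiv l$ modulo $3$, and we let $L\to\infty$
within a family. Changing the sign of $\alpha$ if necessary, we have
$\alpha\equiv0$ or $\alpha\equiv1$ modulo $\sqrt{-3}$, respectively.

A change of chart permutes the colours by $c\mapsto\zeta^3c+\alpha b$. Thus the
colours are the sheets of a threefold cover $X\to\Sigma$, which depends only on
the family. A circuit around a defect fixes the colour of the defect and
exchanges the other two, so $X$ is simply branched there. This monodromy is due
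to Fisk~\cite{Fisk} and the associated covers are studied in~\cite{IJ}.
Dynnikov and Novikov~\cite{DN} used it to count the zero modes of a different
lattice operator. If $X$ is disconnected then one colour is globally defined,
and we call the family {\em leapfrog}. This is always so for $k\equiv l$. All
the defects must carry the global colour. Hence, if the seed has two adjacent
defects, its family with $k\not\equiv l$ is not leapfrog.

A triple on $\Sigma$ is a vector field on $X$, equal to $v_c\,\partial_z$ on the
sheet $c$, whose sum over the sheets vanishes. Test triples are supported away
from the defects. Formula (\ref{S}) is independent of the chart. So is $D$,
since $\partial\bar v$ is multiplied by $\zeta^{-2}$ and $Y$ by $\zeta^3$. The
colour monodromy plays the role of the non-abelian gauge field.

Near an $n$-gon, $n=5,7$, we put $z=re^{i\theta}$ with the apex at the origin,
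and we call its colour $0$. After a circuit, $v_0$ is multiplied by
$e^{in\pi/3}$ and $v_1-v_2$ by $-e^{in\pi/3}$. Their angular modes are
therefore $e^{is\theta}$, with
\be
s\in1+\tfrac6n\Z\quad\hbox{for }v_0,\qquad
s\in1+\tfrac3n+\tfrac6n\Z\quad\hbox{for }v_1-v_2 .
\label{exponents}
\ee
The exponent $s=0$ does not occur, and those nearest to $-\frac12$ are
$-\frac12\pm\frac3{2n}$. On the mode $r^{-1/2}f(\log r)e^{is\theta}$ the
operator $2\bar\partial$ gives a function of modulus
$r^{-3/2}|f'-(s+\frac12)f|$. For $f$ of compact support the cross term in its
square integrates to zero. Summing over the modes we find
\be
\|r^{1/2}Dv\|\geq c_n\|r^{-1/2}v\|,\qquad c_n=\frac{3\sqrt3}{4n},
\label{contHardy}
\ee
for test triples on the cone. By smoothing, this holds whenever $v$ and $Dv$
are square integrable and supported in an annulus.

\section{From the lattice to the zero modes}
\label{main}

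\subsection{An inequality at the defects}
\label{tip}

Our first task is to prove the analogue of (\ref{contHardy}) on the infinite
lattice cone, including the atoms at its tip, where (\ref{Dirac}) is of no
use. Here we set $h=1$ and let $r$ be the distance from the apex.

On the cone, $\sigma=\sigma_0$ is a globally defined involution. It exchanges
the ends of the double bonds of a Kekul\'e structure. Locally
$A=\sigma_0+\sigma_1+\sigma_2$. For $b=1,2$ the map $\tau_b=\sigma\sigma_b$
moves an atom two steps around a hexagon, so $\tau_b^3=1$ and
$\sigma A+A\sigma=\sum_{b=1,2}(1+\tau_b+\tau_b^2)$. Let $\Delta$ run over the
two sets of three alternate atoms in each hexagon of non-zero colour, and put
$\psi(\Delta)=\sum_{x\in\Delta}\psi(x)$. Then, if $\psi$ has finite support,
\be
\la\sigma\psi,A\phi\ra+\la A\psi,\sigma\phi\ra
=\sum_\Delta\psi(\Delta)\phi(\Delta)\equiv Q(\psi,\phi).
\label{Q}
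\ee
We write $Q(\psi)=Q(\psi,\psi)$. Its positivity is a local form of the argument
by which leapfrog fullerenes are shown to have closed shells~\cite{MWF}.

We claim that {\em a function on the cone with $A\psi=0$ and $Q(\psi)=0$
vanishes identically.} On a hexagon of non-zero colour the two conditions
$\psi(\Delta)=0$ leave four real parameters. The functions $Sv$ with constant
$v$ satisfy these conditions, so $\psi=Sv$ there for a unique constant triple.
Consider the next hexagon across a double bond. The equation $A(\psi-Sv)=0$ at
the two ends of this bond shows that $\psi-Sv$ vanishes at two more of its
atoms, and the two conditions on that hexagon give the last two. Thus the same
$v$ continues from hexagon to hexagon, over all the atoms and around the apex.
As $s=0$ does not occur in (\ref{exponents}), $v=0$.

Next we control the region far from the tip. Fix $\Lambda>1$. For all
sufficiently large $R$, every $\psi$ supported in $R\leq r\leq\Lambda R$
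satisfies
\be
\|r^{1/2}A\psi\|\geq\tfrac12c_n\|r^{-1/2}\psi\|.
\label{annulus}
\ee
Otherwise we could rescale a sequence of counterexamples by $h=1/R\to0$ and
normalize them. After a partition of unity, which is allowed since
$\|[A,\chi]\|=O(h)$ for smooth $\chi$, the compactness property of
Section~\ref{sheet} applies. The strong limit would have $\|r^{-1/2}v\|=1$ and
$\|r^{1/2}Dv\|\leq c_n/2$, contradicting (\ref{contHardy}).

Now take $\chi_j=\chi(M^{-1}\log r-j)$, with $\chi$ smooth, supported in
$[-1,1]$, and $\sum_j\chi_j^2=1$. Across a bond $\log r$ changes by $O(1/r)$,
so $\sum_j\|r^{1/2}[A,\chi_j]\psi\|^2\leq CM^{-2}\|r^{-1/2}\psi\|^2$. We apply
(\ref{annulus}), with $\Lambda=e^{2M}$, to $\chi_j\psi$ for all large $j$ and
sum the squares. For a large fixed $M$ the commutators can be absorbed, giving
$$
\|r^{-1/2}\psi\|^2\leq C\|r^{1/2}A\psi\|^2+C\sum_{r(x)\leq R_0}\psi(x)^2
$$
for some $R_0$ and all $\psi$ of finite support.

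The last term can be dropped. If it could not, there would be a sequence with
$\|r^{-1/2}\psi_j\|=1$ and $\|r^{1/2}A\psi_j\|\to0$. By (\ref{Q}) and the
Cauchy--Schwarz inequality, $Q(\psi_j)\to0$. A subsequence converges pointwise,
and its limit vanishes by the claim above. The right hand side of the last
inequality would then tend to zero, which is absurd. Hence
\be
\|r^{-1/2}\psi\|\leq C\|r^{1/2}A\psi\|.
\label{Hardy}
\ee

Let $\chi_R$ be a smooth function of $r/R$, equal to one for $r\leq R$ and to
zero for $r\geq2R$. If $r^{-1/2}\psi\in\ell^2$, then
$\|r^{1/2}[A,\chi_R]\psi\|\to0$ as $R\to\infty$, so (\ref{Hardy}) extends to
all such $\psi$. Moreover, if $r^{1/2}f\in\ell^2$, then (\ref{Hardy}) makes the
functional $A\psi\mapsto\la\psi,f\ra$ bounded in the norm $\|r^{1/2}A\psi\|$.
By the Riesz theorem there is a function $Gf$ with
\be
A\,Gf=f,\qquad\|r^{-1/2}Gf\|\leq C\|r^{1/2}f\|.
\label{Green}
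\ee
It is the only solution with $r^{-1/2}Gf\in\ell^2$, so $G$ is linear and
commutes with the rotations of the cone.

\subsection{The limit of the spectrum}
\label{limit}

We return to $\Sigma$ and denote by $\rho$ the distance from the nearest defect
(with $\rho=1$ if there is none). We apply (\ref{Hardy}), with $r=\rho/h$, to
$\psi$ multiplied by a fixed cutoff around each defect. This gives
\be
\|\rho^{-1/2}\psi\|\leq C\left(\|\psi\|+h^{-1}\|A\psi\|\right).
\label{global}
\ee
Accordingly, we define $D$ on the domain of square integrable triples with
\be
Dv\in L^2,\qquad\rho^{-1/2}v\in L^2,
\label{domain}
\ee
where derivatives are taken away from the defects. The same condition singles
out the distinguished extension in the Dirac--Coulomb problem~\cite{KW}. On
this domain $D$ is symmetric. Indeed, cutting off at $\rho\sim\delta$ before
integrating by parts produces an error of at most
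$C\int_{\rho<2\delta}|v||w|/\rho$, which tends to zero.

Suppose that the right hand side of (\ref{global}) is bounded along a sequence
$\psi_h$. The weight of $\psi_h$ in $\rho<\delta$ is then $O(\delta)$, and
elsewhere the compactness property applies. So a subsequence converges
strongly, and its limit satisfies (\ref{domain}).

It follows that the number of eigenvalues of $h^{-1}A$ in any interval $[-M,M]$
stays bounded. Otherwise we could choose unit vectors in the corresponding
spectral subspace that are orthogonal to $Sw$ for more and more members $w$ of
a dense sequence of test triples. They would tend weakly to zero and have no
strongly convergent subsequence.

Now order the eigenvalues of $h^{-1}A$ by modulus. Along a subsequence each of
them has a finite or infinite limit, $\mu_j$, and the eigenvectors with finite
limit converge strongly. Their limits $v^{(j)}$ are orthonormal, lie in the
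domain (\ref{domain}), and obey $Dv^{(j)}=\mu_jv^{(j)}$. They are also
complete. For a test triple $w$, the weight of $Sw$ on the eigenvalues outside
$[-M,M]$ is at most $M^{-2}\|h^{-1}ASw\|^2\leq C/M^2$, so Parseval's identity
passes to the limit. Since $D$ is symmetric, the finite $\mu_j$ are all of its
eigenvalues, with their real multiplicities. In particular they do not depend
on the subsequence.

We have thus proved that {\em $D$ has a discrete spectrum, and the eigenvalues
of $LA$ converge to it with multiplicities.} In particular, exactly
$N=\dim_{\mathbb R}\ker D$ levels of the molecule have energy $o(1/L)$, while
all the others have $|E|\geq c_0J/L$.

\subsection{The number of zero modes}
\label{number}

A triple in the kernel of $D$ is holomorphic. Near a defect it is a series in
the powers $z^s$ of (\ref{exponents}), and (\ref{domain}) retains those with
$s>-\frac12$. The holomorphic coordinate of $\Sigma$ at the defect is
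$t=z^{6/n}$, and $z^s\partial_z$ is proportional to $t^{1+n(s-1)/6}\partial_t$.
The boundary condition therefore reads
\be
v_0\,\partial_z=f_1(t)\,\partial_t,\qquad
(v_1-v_2)\,\partial_z=t^{\pm1/2}f_2(t)\,\partial_t,
\label{frame}
\ee
with $f_1$ and $f_2$ holomorphic, the upper sign for a pentagon and the lower
sign for a heptagon. Let $\cE$ be the rank two holomorphic bundle on $\Sigma$
whose local sections are the holomorphic triples that obey (\ref{frame}). In
the absence of heptagons it is the tangent bundle times the trace-free, or
Tschirnhausen, module of the triple cover~\cite{Miranda}. Writing $h^0$ for the
complex dimension of the space of holomorphic sections, we arrive at
\be
N=2\,h^0(\cE).
\label{count}
\ee

To evaluate this number we use standard facts about Riemann
surfaces~\cite{GH}. Let $K$ be the canonical bundle. For two sections of $\cE$
the skew product $\sum_cv_c(Yv')_c\,dz$ is independent of the chart. On the two
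basis sections in (\ref{frame}) it is a non-zero multiple of $dt$. Hence
$\det\cE=K$, and by the Riemann--Roch theorem the index of $\cE$ is zero. A
non-zero index can only come from a splitting of $\cE$.

Such a splitting exists for leapfrog families. If the colour $0$ is global,
then by (\ref{frame}) $v_0\partial_z$ is a holomorphic vector field on $\Sigma$
and $(v_1-v_2)dz^2$ is a holomorphic quadratic differential. So
$\cE=K^{-1}\oplus K^2$. The summands have the indices $\pm3(1-g)$ found
in~\cite{PHS}, but their sections can be counted exactly. They are the
infinitesimal conformal symmetries of $\Sigma$ and the cotangent vectors to its
Teichm\"uller space. Therefore
\be
N=\left\{\begin{array}{ll}6,&g=0\\4,&g=1\\6g-6,\ &g\geq2\end{array}\right.
\qquad\hbox{for every leapfrog family,}
\label{leap}
\ee
whatever the number of pentagon--heptagon pairs.

Suppose now that $X$ is connected and that $\cE$ has a non-zero section $v$. It
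spans a line subbundle $\cF$ of degree $m\geq0$, and
\be
h^0(\cE)\leq h^0(\cF)+h^0(K\cF^{-1}).
\label{sub}
\ee
By (\ref{frame}), the product $v_0v_1v_2=\frac14v_0[v_0^2-(v_1-v_2)^2]$ defines
a cubic map from $\cE$ to $K^{-3}$ with simple poles allowed at the heptagons.
The target is a line bundle of degree $6(1-g)+n_7=6(g-1)+n_5$. As $X$ is
connected, $v$ cannot vanish identically on one sheet, so this map is non-zero
on $\cF$. Hence $3m\leq6(g-1)+n_5$. If $m\leq2g-2$, both line bundles in
(\ref{sub}) have degrees between $0$ and $2g-2$, and Clifford's inequality,
$h^0\leq1+\frac12\deg$, gives $h^0(\cE)\leq g+1$. If $m>2g-2$, the right hand
side of (\ref{sub}) equals $m+1-g$. Thus
\be
N\leq2g-2+2\max\left(2,\lfloor n_5/3\rfloor\right)
\qquad\hbox{for every non-leapfrog family.}
\label{upper}
\ee
Without pentagons this is $N\leq2g+2$. Consequently, a family of genus $g\geq3$
made of hexagons and heptagons obeys the bound $N\geq6(g-1)$ if and only if it
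is leapfrog.

For fullerenes, where $g=0$ and $n_7=0$, one can do better. The monodromy is
transitive and contains a transposition, so it is the full group $S_3$. If two
components of $v$ coincided identically then all three would, and $v$ would
vanish. So the discriminant $\prod_{c<c'}(v_c-v_{c'})^2$ gives a non-zero map
$\cF^6\to K^{-6}$. It vanishes at the twelve pentagons, while $\deg K^{-6}=12$.
This forces $m=0$, and (\ref{sub}) gives $h^0(\cE)=1$. Hence
\be
N\in\{0,2\}\qquad\hbox{for every non-leapfrog family of fullerenes.}
\label{full}
\ee
Let $t$ now be an affine coordinate on the sphere. The components of a section
$y\,\partial_t$ are the roots of a cubic $y^3+P(t)y+R(t)=0$, with polynomials of
degrees $\deg P\leq4$ and $\deg R\leq6$. Conversely, such an equation for the
cover $X$ provides a section. So $N=2$ exactly when $X$ has an equation of this
form. This is the classical condition for the genus four curve $X$ to lie on a
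quadric cone.

\subsection{The energies of the zero modes}
\label{energies}

At finite $L$ the zero modes are displaced by the tips. We assume that there
are defects, and take $n=7$ if there are heptagons and $n=5$ otherwise. Put
$s=-\frac12+\frac3{2n}$, which is $-\frac27$ or $-\frac15$. Near a defect $p$, a
zero mode behaves as $v=z^su_p+o(\rho^s)$. If $p$ is an $n$-gon, the constant
triple $u_p$ is a multiple of $(2,-1,-1)$ for $n=5$ and of $(0,1,-1)$ for
$n=7$. At any other defect $u_p=0$. By (\ref{flip}),
$\sigma Su_p=\epsilon Su_p$, with $\epsilon=-1$ for $n=5$ and $\epsilon=+1$ for
$n=7$.

First we solve the problem on the infinite cone with $h=1$. Let
$\phi_0=S(z^su)$ for a triple $u\neq0$ of this form. Taylor expansion gives
$$
f\equiv A\phi_0=O(r^{s-2}),\qquad
\eta\equiv(\sigma-\epsilon)\phi_0=O(r^{s-1}),\qquad
\phi_0(\Delta)=O(r^{s-1}).
$$
With $\phi_1=-Gf$, the function $\phi=\phi_0+\phi_1$ satisfies $A\phi=0$. It is
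non-zero, because $r^{-1/2}\phi_0\notin\ell^2$. We need the sign of
$\la\phi,f\ra$. For $\psi$ of finite support, (\ref{Q}) gives
$$
Q(\psi,\phi_0)=\la(\sigma+\epsilon)\psi,f\ra+\la A\psi,\eta\ra,\qquad
Q(\psi,\phi)=\la A\psi,(\sigma-\epsilon)\phi\ra .
$$
We put $\psi=\chi_R\phi$ in the first formula and $\psi=\chi_R\phi_1$ in the
second, and let $R\to\infty$. The left hand sides converge, since
$Q(\phi_0-\chi_R\phi_0)=O(R^{2s})$ and, by (\ref{Q}), $\chi_R\phi_1$ is a Cauchy
sequence for $Q$. On the right, $\la[A,\chi_R]\phi_0,\eta\ra=O(R^{2s})$. The
terms with $[A,\chi_R]\phi_1$ also tend to zero, because $r^{-1/2}\eta$ and
$r^{-1/2}\phi_1$ are in $\ell^2$. Adding the two limits we obtain
$$
Q(\phi)=\la(\sigma+\epsilon)\phi,f\ra-\la f,(\sigma-\epsilon)\phi\ra
=2\epsilon\la\phi,f\ra .
$$
By Section~\ref{tip}, $Q(\phi)>0$. Further, $Q(\phi)$ is a real quadratic form
in the complex amplitude of $u$. It is invariant under the rotation of the
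cone, which multiplies $u$ by a non-real phase, so it is proportional to
$|u|^2$. Hence
\be
\la\phi,f\ra=\epsilon\,\kappa_n|u|^2,
\label{kappa}
\ee
where the constant $\kappa_n>0$ depends only on $n$.

Next we attach these solutions to a zero mode $v$ on $\Sigma$. Take a small
fixed disc around each defect, and cutoffs $\chi_p$ with disjoint supports that
equal one on these discs. Let $f_p$ be the restriction of $ASv$ to the disc at
$p$, regarded as a function on the infinite cone, and define
$$
\psi_h=Sv-\sum_p\chi_p\,Gf_p .
$$
Near $p$, with $r=\rho/h$, we have $|Sv|\leq Ch^{1+s}r^s$ and, by
(\ref{Dirac}), $|f_p|\leq Ch^{1+s}r^{s-2}$. Outside the discs $ASv$ has norm
$O(h^2)$. It suffices to consider subsequences along which $\gamma$ and
$\alpha/|\alpha|$ converge, since their limits change only the phases of the
$u_p$. Then $h^{-1-s}Sv$ and $h^{-1-s}f_p$ tend pointwise to the functions
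$\phi_0$ and $f$ that belong to $u_p$. By dominated convergence and
(\ref{Green}),
\be
\|r^{-1/2}(h^{-1-s}Gf_p+\phi_1)\|\to0 .
\label{inner}
\ee

The correction $\chi_pGf_p$ therefore has norm $O(h^{1/2+s})$, so
$\|\psi_h\|\to\|v\|$. The function $A\psi_h$ consists of $ASv$ outside the discs
and of the terms $-[A,\chi_p]Gf_p$. The latter involve only distances $r$ of
order $1/h$, so by (\ref{inner}) $\|A\psi_h\|=o(h^{3/2+s})$. It follows that
$$
\la\psi_h,A\psi_h\ra=\la ASv,\psi_h\ra+o(h^{2+2s})
=h^{2+2s}\Big(\epsilon\kappa_n\sum_p|u_p|^2+o(1)\Big).
$$
In the last step we used (\ref{kappa}) and (\ref{inner}), together with $s<0$,
which makes $r^{2s-2}$ summable and the outer contribution, $O(h^2)$,
negligible.

Let $\Pi$ project on the $N$ eigenvalues of $A$ nearest to zero. As the others
have modulus at least $c_0h$, the vector $(1-\Pi)\psi_h$ tends to zero in norm.
Its contribution to $\la\psi_h,A\psi_h\ra$ is at most
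$\|A\psi_h\|^2/(c_0h)=o(h^{2+2s})$. Thus $v\mapsto\Pi\psi_h$ is an
asymptotically isometric linear map from $\ker D$ onto the range of $\Pi$, and
we know the quadratic form of $A$ in these coordinates. Let
$\beta_1,\dots,\beta_N$ be the eigenvalues of the form
$B(v)=\sum_p|u_p|^2$ on $\ker D$, relative to $\|v\|^2$. The energies of the
zero modes are
\be
E_j=\left\{\begin{array}{ll}
+J\kappa_5\,(\beta_j+o(1))\,L^{-8/5},\ &\hbox{for fullerenes}\\[2pt]
-J\kappa_7\,(\beta_j+o(1))\,L^{-10/7},\ &\hbox{if there are heptagons.}
\end{array}\right.
\label{energy}
\ee
Since $B(iv)=B(v)$, the $\beta_j$ come in equal pairs.

For fullerenes and for $g\geq2$ all the $\beta_j$ are positive. Suppose that
$B(v)=0$. For $g\geq2$, Eq.~(\ref{frame}) shows that $v$ has no poles on $X$. It
is then a section of the pull-back of $K^{-1}$, which has negative degree on
every component, so $v=0$. For a fullerene, $f_1$ vanishes at all twelve
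pentagons. If $v\neq0$ this is impossible. In the leapfrog case the vector
field $v_0\partial_z$ has only two zeros, and otherwise the section $v_0v_1v_2$
of $K^{-3}$ has only six. Hence the powers in (\ref{energy}) are exact in these
cases, and the large members of these families have no level precisely at zero.

\subsection{Zero modes for fullerenes, nanotubes and higher genus}
\label{examples}

The dodecahedron generates the icosahedral fullerenes. The leapfrog family,
C$_{60}$, C$_{180}$, C$_{240},\dots$, has $N=6$. Its two triplets are
antibonding, and by (\ref{energy}) the ratio of their energies tends to one. For
comparison, Lin and Nori~\cite{Lin} list the lowest empty levels $0.02217J$,
$0.01597J$ and $0.01219J$ for C$_{960}$, C$_{1500}$ and C$_{2160}$. These
correspond to local exponents $1.47$ and $1.48$, which are well above $1$ but
at these sizes still below $8/5$.

The other icosahedral family, C$_{80}$, C$_{140}$, C$_{320},\dots$, has $N=0$.
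Otherwise, by (\ref{full}), the icosahedral group would act on a
one-dimensional space of sections, and so trivially. The six zeros of
$v_0v_1v_2$ would form an invariant set, whereas every orbit has at least twelve
points.

The value $N=2$ occurs as well. Take a fullerene seed with a threefold axis that
passes through an atom at one end and a hexagon at the other, such as
tetrahedral C$_{28}$, and let $k\not\equiv l$. The rotation about the atom
permutes the colours cyclically, so the pentagons cannot define a global colour
and the family is not leapfrog. If $N$ were zero, Grothendieck's splitting
theorem would give $\cE=\cO(-1)\oplus\cO(-1)$. The bundle ${\rm End}\,\cE$ would
be trivial, and the rotation would act in the same way on its fibres at the two
poles. But it acts on the fibre of $\cE$ as a scalar at the hexagon, where it
preserves the colours, and not as a scalar at the atom. Hence $N=2$.

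For a nanotube closed into a torus without defects, the sections of $\cE$ are
the constant triples invariant under the colour monodromy. So $N=4$ for
leapfrog tori and $N=0$ otherwise, which is the known rule~\cite{Yoshida}.
Equation~(\ref{leap}) shows that the four modes survive any number of
pentagon--heptagon pairs that respect a global colour.

For genus two, start from a tetrahedron. Replace each edge of a four-cycle by
two parallel edges that enclose a new vertex joined to both ends. Take the
cyclic threefold cover branched at the four new vertices, with monodromies
$1,1,-1,-1$. Its dual is a seed of genus two with four hexagons and twelve
heptagons, some of them adjacent. Suppose that $h^0(\cE)=3$ for $k\not\equiv l$,
the largest value allowed by (\ref{upper}). Then some non-zero section has a
zero, and (\ref{sub}) forces $\cF=K$ and $\cE/\cF=\cO$. This subbundle is unique,
so the covering symmetry acts on the trivial quotient, necessarily by a
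constant. However, it acts on the fibres of $\cE$ as $\omega$ at two of the
hexagons and as $\bar\omega$ at the other two. Thus $N\leq4<6$. Unbranched
covers of this seed give non-leapfrog families without pentagons in every genus
$g\geq3$, for which $N\leq2g+2<6g-6$. So the bound $N\geq6|1-g|$ has
counterexamples in every genus $g\neq1$.

\section{Conclusions}
\label{conclusions}

We have derived the low energy spectrum of closed graphene surfaces from the
lattice Hamiltonian, with no continuum assumption at the defects. The number of
zero modes is twice the number of independent holomorphic sections of a bundle
built from the colouring of the faces. For leapfrog molecules it depends on the
genus alone, and the index argument of~\cite{PHS} is justified and sharpened to
an exact count. For the other molecules the genus does not determine it. In
particular, a family of fullerenes has six, two or no zero modes, and all three
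cases occur. The same analysis gives the sign and the leading term of the
energies.

These results are asymptotic at fixed shape, and we have not estimated the size
beyond which the zero modes separate from the other levels. The constants
$\kappa_5$ and $\kappa_7$ are defined by (\ref{kappa}) and proved positive, but
we have not evaluated them, nor decided whether (\ref{upper}) is attained for
$g\geq2$. Square faces are not covered. For them the exponent $s=-\frac12$
occurs, so that (\ref{contHardy}) fails and a different boundary condition is
needed~\cite{Roy}.

\end{document}
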